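\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Nb}{\overline{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Sym}{Sym}

\title[The ramification theorem for small functions]{The ramification theorem for small functions over non-archimedean fields and a quadratic second main theorem}
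\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Nevanlinna's ramification theorem for small functions over every complete algebraically closed non-archimedean field of characteristic zero, in particular over $\C_p$: if $a_1,\dots,a_q$ are distinct small functions of a meromorphic function $f$ and the zeros of $f-a_i$ have multiplicity at least $m_i$, then $\sum(1-1/m_i)\le 2$. The bound is sharp. We deduce it from a quadratic second main theorem, which also replaces the coefficient $2q/5$ in the truncated inequality of An and Phuong by the asymptotically optimal $q-\sqrt{2q}$. The proof combines a differential polynomial with prescribed Newton polygons and a study of first order equations with small coefficients. We also extend Picard's theorem on algebraic curves to curves with small coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
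\tableofcontents

\section*{Introduction}

A meromorphic function cannot be highly ramified over many values. By a theorem of Nevanlinna, if $f$ is nonconstant and meromorphic on $\C$ and takes the distinct values $a_1,\dots,a_q$ only with multiplicities at least $m_1,\dots,m_q$, then $\sum(1-1/m_i)\le 2$. In particular at most four values are totally ramified, and the Weierstrass $\wp$-function has four. This follows from the second main theorem
\begin{equation}\label{eq:smt}
(q-2)\,T(r,f)\le \sum_{i=1}^q\Nb(r,a_i)+o(T(r,f)),
\end{equation}
valid outside an exceptional set of radii, in which $\Nb(r,a_i)$ counts the zeros of $f-a_i$ without multiplicity.

Nevanlinna asked whether the constants $a_i$ can be replaced by \emph{small functions}, that is, by meromorphic functions with $T(r,a_i)=o(T(r,f))$. Osgood \cite{Osg} and Steinmetz \cite{Ste} obtained the version in which zeros are counted with multiplicity, which carries no information on ramification. The truncated inequality was proved by Yamanoi \cite{Yam}. His work gives the ramification theorem for small functions, and it extends Picard's theorem on curves of genus at least two to curves with small coefficients.

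Value distribution theory over non-archimedean fields was developed by Ha Huy Khoai \cite{Kho}, Boutabaa \cite{Bou}, Cherry and Ye \cite{CY} and others; see \cite{HY,Che} for expositions. In characteristic zero, \eqref{eq:smt} holds there for constant targets. For small functions much less is known. Yamanoi's proof rests on Ahlfors' theory of covering surfaces, and An and Phuong \cite{AP} point out the lack of a non-archimedean counterpart. Escassut and Yang \cite{EY} proved \eqref{eq:smt} for small functions with $q/3$ in place of $q-2$, and this coefficient was raised to $2q/5$, for $q\ge5$, in \cite{AP}. A totally ramified target may contribute $T(r,f)/2$ to the right hand side. These inequalities therefore give no bound on the number of totally ramified small functions, and to our knowledge the ramification theorem for small functions has remained open over $\C_p$.

The main goal of this paper is to prove it. Let $K$ be an algebraically closed field of characteristic zero, complete for a nontrivial non-archimedean absolute value, with any residue characteristic. Fix $R\in(1,\infty]$ and let $\M$ be the field of meromorphic functions on $\{z\in K: |z|<R\}$. Up to rescaling, this covers the whole line and all open discs. We call $f\in\M$ \emph{admissible} if $T(r,f)\to\infty$ as $r\to R$. For $R=\infty$ this means that $f$ is nonconstant. The constant $\infty$ is regarded as a small function, and the zeros of $f-\infty$ are the poles of $f$. We write $N_{k)}(r,a)$ for the counting function, with multiplicity, of the zeros of $f-a$ of multiplicity at most $k$.

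\begin{thmA}[Ramification theorem for small functions]\label{thm:ram}
Let $f\in\M$ be admissible, let $a_1,\dots,a_q$ be distinct small functions of $f$, and let $m_1,\dots,m_q\in\{1,2,\dots,\infty\}$. Assume that $N_{k)}(r,a_i)=o(T(r,f))$ for every $i$ and every positive integer $k<m_i$, as is the case if all zeros of $f-a_i$ have multiplicity at least $m_i$. Then
\[
\sum_{i=1}^q\Big(1-\frac1{m_i}\Big)\le 2 .
\]
In particular, $f$ has at most four totally ramified small functions.
\end{thmA}

Both bounds are attained. Theorem \ref{thm:ram} is a special case of an inequality that makes no assumption on the multiplicities. Set
\[
p_k(r,a):=\max\Big\{0,\;1-\frac{N_{k)}(r,a)}{T(r,f)}\Big\}.
\]

\begin{thmA}[Quadratic second main theorem]\label{thm:quad}
Let $f\in\M$ be admissible and let $a_1,\dots,a_q$ be distinct small functions of $f$. Then
\[
\limsup_{r\to R}\ \sum_{i=1}^q\sum_{k\ge1}\frac{p_k(r,a_i)^2}{k(k+1)}\le 2 .
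\]
\end{thmA}

Inequality \eqref{eq:smt} is the same statement with $p_k$ in place of $p_k^2$, by Lemma \ref{lem:profile}. We prove that stronger statement only when $f$ satisfies a first order algebraic differential equation with small coefficients. In general we obtain the following, where $\Theta(a):=1-\limsup_{r\to R}\Nb(r,a)/T(r,f)$.

\begin{corA}\label{cor:defect}
Under the hypotheses of Theorem \ref{thm:quad},
\[
\big(q-\sqrt{2q}\big)\,T(r,f)\le\sum_{i=1}^q\Nb(r,a_i)+o(T(r,f)).
\]
Moreover $\sum_a\Theta(a)^2\le2$, where $a$ runs over all small functions of $f$. In particular $\Theta(a)>0$ for at most countably many $a$.
\end{corA}

The coefficient $q-\sqrt{2q}$ exceeds $2q/5$ for all $q\ge6$, and it is asymptotic to the trivial upper bound $q$. The same tools give Picard's theorem with small coefficients.

\begin{thmA}\label{thm:picard}
Let $f\in\M$ be admissible and let $F\subset\M$ be its field of small functions. If $g\in\M$ is algebraic over $F(f)$, then the function field $F(f,g)$ has genus at most one over $F$.
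\end{thmA}

For curves with constant coefficients and $R=\infty$, Berkovich \cite{Ber} showed that the genus is zero. With small coefficients genus one does occur.

The outline of our argument comes from Grauert's proof \cite{Gra} of the Mordell conjecture over function fields: one builds a differential polynomial of first order and treats separately the case in which it vanishes. That method was developed by Vojta \cite{Voj} and, for curves with multiplicities, by Campana \cite{Cam} and by Kebekus, Pereira and Smeets \cite{KPS}. Their orbifold Mordell theorems are the function field counterparts of Theorem \ref{thm:ram}. We estimate the polynomial through its tropicalization, in the spirit of \cite{Gri}, and we choose its Newton polygon at each target according to the distribution of the multiplicities over that target. The squares in Theorem \ref{thm:quad} arise from the areas under these polygons. When the polynomial vanishes we follow the classical theory of equations without movable branch points, treated in \cite{Ere} for small complex coefficients and in \cite{Mat} algebraically. All the steps are proved below.

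\subsection*{Organisation of the paper}
In Section \ref{sec:prelim} we recall the basic notions of the theory in terms of valuations. In Section \ref{sec:trop} we prove Theorem \ref{thm:quad} for functions that satisfy no first order equation, and in Section \ref{sec:first} we treat those that satisfy one. Section \ref{sec:proofs} contains the proofs of the results stated above. In Section \ref{sec:appl} we give an application to uniqueness and examples showing sharpness. A table of notations closes the paper.

\section{Non-archimedean meromorphic functions}\label{sec:prelim}

In this section we fix the notation and collect the elementary estimates used later. We refer to \cite{HY,Che} for the standard facts on Gauss norms.

\subsection*{Valuations and the characteristic function}
The field $\M$ is the fraction field of the ring of power series over $K$ that converge for $|z|<R$. Since $K$ has characteristic zero, $g'=0$ holds only for $g\in K$. For $1\le r<R$, the Gauss norm $|\sum c_nz^n|_r=\max|c_n|r^n$ extends to an absolute value on $\M$, and $|g'|_r\le|g|_r/r$ for all $g\in\M$.

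\begin{defin}
For $1<r<R$ and $|z|<r$ put $w_r(z):=\log r-\log\max\{1,|z|\}>0$. Let $M_r$ be the following family of valuations on $\M$:
\[
v_z(g):=w_r(z)\ord_z(g)\quad(|z|<r),\qquad v_*(g):=-\log|g|_r .
\]
For $v\in M_r$ we write $v^+=\max\{0,v\}$ and $v^-=\max\{0,-v\}$. If $g\ne0$ and $v(g)>0$, the \emph{multiplicity} $\mu_v(g)$ is $\ord_z(g)$ for $v=v_z$, and $\infty$ for $v=v_*$.
\end{defin}

For $g\neq0$ only finitely many $v\in M_r$ have $v(g)\ne0$, and the Poisson--Jensen formula reads
\begin{equation}\label{eq:jensen}
\sum_{v\in M_r}v(g)=-\log|g|_1=O(1).
\end{equation}
We set $T(r,g):=\sum_{v\in M_r}v^-(g)$, which is the usual characteristic function up to a constant. Both $T(r,g+h)$ and $T(r,gh)$ are at most $T(r,g)+T(r,h)$, and \eqref{eq:jensen} gives $T(r,1/g)=T(r,g)+O(1)$.

\begin{lem}\label{lem:deriv}
Let $g\in\M^\times$ and $v\in M_r$.
\begin{enumerate}
\item We have $v(g')\ge-2v^-(g)$.
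\item If $v(g)>0$, then $v(g')\ge\big(1-1/\mu_v(g)\big)v(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $v=v_z$, use that $\ord_z(g')\ge\ord_z(g)-1$, and that $\ord_z(g')\ge0$ if $\ord_z(g)\ge0$. For $v=v_*$, use that $v_*(g')\ge v_*(g)$.
\end{proof}

\subsection*{Small functions}
From now on $f\in\M$ is admissible and $T:=T(r,f)$. Asymptotic notation refers to $r\to R$. Let
\[
F:=\{a\in\M: T(r,a)=o(T)\}.
\]
This is a field containing $K$, and it is closed under differentiation by Lemma \ref{lem:deriv}. The ultrametric inequality shows that
\begin{equation}\label{eq:integral}
g^n+b_1g^{n-1}+\dots+b_n=0\quad\Longrightarrow\quad v^-(g)\le\max_jv^-(b_j).
\end{equation}
Hence $F$ is algebraically closed in $\M$, and $f$ is transcendental over $F$.

\begin{defin}
A family of numbers $\epsilon_v\ge0$, given for all $r$ and all $v\in M_r$, is \emph{negligible} if $\sum_{v\in M_r}\epsilon_v=o(T)$. We write $x_v\gtrsim y_v$ if $x_v\ge y_v-\epsilon_v$ for a negligible family $\epsilon_v$, and $x_v\approx y_v$ if $|x_v-y_v|$ is negligible.
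\end{defin}

Thus $v(a)\approx0$ for every $a\in F^\times$. For $a\in F$ we also have the first main theorem
\begin{equation}\label{eq:fmt}
\sum_{v\in M_r}v^+(f-a)=T+o(T).
\end{equation}

\subsection*{Counting functions}
For $a\in F\cup\{\infty\}$ and $|z|<r$, let $\mu_z\ge0$ be the multiplicity of $z$ as a zero of $f-a$. Up to constants, the counting functions of the introduction are
\[
\Nb(r,a)=\sum_{\mu_z\ge1}w_r(z),\qquad N_{k)}(r,a)=\sum_{1\le\mu_z\le k}w_r(z)\mu_z .
\]
The numbers $1/(k(k+1))$, $k\ge1$, sum to $1$. We consider the averages
\[
L(r,a):=\sum_{k\ge1}\frac{p_k(r,a)}{k(k+1)},\qquad S(r,a):=\sum_{k\ge1}\frac{p_k(r,a)^2}{k(k+1)} .
\]
By the Cauchy--Schwarz inequality and $0\le p_k\le1$,
\begin{equation}\label{eq:LS}
L(r,a)^2\le S(r,a)\le L(r,a).
\end{equation}

\begin{lem}\label{lem:profile}
For $a\in F\cup\{\infty\}$ we have $L(r,a)=1-\Nb(r,a)/T+o(1)$. For $a\in F$ we have, uniformly in $k$,
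\[
\sum_{\substack{v(f-a)>0\\ \mu_v(f-a)>k}}v(f-a)=\big(p_k(r,a)+o(1)\big)T .
\]
\end{lem}

\begin{proof}
By \eqref{eq:fmt}, or by the definition of $T$ if $a=\infty$, we have $N_{k)}(r,a)\le T+o(T)$ uniformly in $k$. So $p_k(r,a)T=T-N_{k)}(r,a)+o(T)$ uniformly in $k$. With \eqref{eq:fmt} this gives the second assertion. The first follows because $\sum_{k\ge\mu}1/(k(k+1))=1/\mu$, so that $\sum_kN_{k)}(r,a)/(k(k+1))=\Nb(r,a)$.
\end{proof}

\begin{rem}\label{rem:finite}
We may always assume that the targets $a_1,\dots,a_q$ lie in $F$. Indeed, choose $c\in K$ different from all of them, and replace $f$ and $a_i$ by $1/(f-c)$ and $1/(a_i-c)$. This changes $T$ by $O(1)$. If $a_i=\infty$ the multiplicities over $a_i$ do not change. Otherwise they can change only at zeros and poles of $a_i-c$, and the weights $w_r(z)$ of these points sum to $o(T)$. Hence $\Nb(r,a_i)$ and, for each fixed $k$, $N_{k)}(r,a_i)$ change by $o(T)$. Consequently $L(r,a_i)$ and $S(r,a_i)$ change by $o(1)$.
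\end{rem}

\section{Tropicalization of first order differential polynomials}\label{sec:trop}

The aim of this section is to prove Proposition \ref{prop:independent}. We first bound the valuations of a differential polynomial from below by piecewise linear functions. We then count the conditions needed to make these functions large. Throughout, $a_1,\dots,a_q$ are distinct elements of $F$.

\begin{defin}
The \emph{weighted degree} on $F[X,Y]$ is defined by $\deg X=1$ and $\deg Y=2$. Given a nonzero $A\in F[X,Y]$ and $a\in F$, write
\[
A=\sum_{\alpha,\beta\ge0}c_{\alpha\beta}(X-a)^\alpha(Y-a')^\beta .
\]
The \emph{tropicalization of $A$ at $a$} is the function
\[
\trop_a(A)(s):=\min\{\alpha+\beta s: c_{\alpha\beta}\ne0\},\qquad s\in[0,1].
\]
\end{defin}

\begin{lem}\label{lem:local}
Let $A\ne0$ have weighted degree at most $D$. Then
\[
v\big(A(f,f')\big)\gtrsim\sum_{i:\,v(f-a_i)>0}v(f-a_i)\,\trop_{a_i}(A)\Big(1-\frac1{\mu_v(f-a_i)}\Big)-D\,v^-(f).
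\]
\end{lem}

\begin{proof}
Let $\epsilon_v$ be the sum of $v^-(c)$ over the coefficients $c$ of $A$ and of its expansions at $a_1,\dots,a_q$. This family is negligible. By Lemma \ref{lem:deriv}(1) we have $v(f^\alpha (f')^\beta)\ge-(\alpha+2\beta)v^-(f)$. Hence $v(A(f,f'))\ge-Dv^-(f)-\epsilon_v$, which is the assertion for those $v$ for which the sum is empty.

For the remaining $v$, choose $i$ with $v(f-a_i)$ maximal, and put $s=1-1/\mu_v(f-a_i)$. By Lemma \ref{lem:deriv}(2),
\[
v\big((f-a_i)^\alpha(f'-a_i')^\beta\big)\ge(\alpha+\beta s)\,v(f-a_i).
\]
Hence $v(A(f,f'))\ge v(f-a_i)\trop_{a_i}(A)(s)-\epsilon_v$. For $j\ne i$ we have $v(f-a_j)\le v(a_i-a_j)$ and $0\le\trop_{a_j}(A)\le D$. So the other terms of the sum add up to at most $D\sum_{j\ne l}v^+(a_j-a_l)$, which is negligible.
\end{proof}

\begin{lem}\label{lem:count}
Let $\pi\colon[0,1)\to[0,1]$ be measurable, let $h(s):=\int_0^s\pi$, and let $n$ be a positive integer. The number of pairs $(\alpha,\beta)$ of nonnegative integers such that $\alpha+\beta s<nh(s)$ for some $s\in[0,1]$ is at most
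\[
\frac{n^2}{2}\int_0^1\pi^2+2n .
\]
\end{lem}

\begin{proof}
Put $G(\beta):=\int_0^1\max\{0,n\pi(\sigma)-\beta\}\,d\sigma$. A pair as in the statement satisfies $\alpha<\int_0^s(n\pi-\beta)\le G(\beta)$. The function $G$ is nonincreasing, it vanishes for $\beta\ge n$, and $G(0)\le n$. The number of pairs is therefore at most
\[
\sum_{\beta=0}^{n-1}\big(G(\beta)+1\big)\le2n+\int_0^\infty G(\beta)\,d\beta=2n+\frac{n^2}2\int_0^1\pi^2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:independent}
If $f$ and $f'$ are algebraically independent over $F$, then
\[
\limsup_{r\to R}\sum_{i=1}^qS(r,a_i)\le2 .
\]
\end{prop}

\begin{proof}
\textbf{Step 0: Set-up.} Let $S$ be the upper limit and suppose that $S>2$. By a diagonal argument there is a sequence of radii tending to $R$ along which $\sum_iS(r,a_i)\to S$ and each $p_k(r,a_i)$ has a limit $p_{i,k}$. Define $\pi_i\colon[0,1)\to[0,1]$ by
\[
\pi_i(\sigma):=p_{i,k}\qquad\text{for }1-\frac1k\le\sigma<1-\frac1{k+1},
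\]
and let $h_i(s):=\int_0^s\pi_i$. The $k$-th interval has length $1/(k(k+1))$. Hence
\begin{equation}\label{eq:h}
\sum_{i=1}^q\int_0^1\pi_i^2=S,\qquad h_i\Big(1-\frac1\mu\Big)=\sum_{1\le k<\mu}\frac{p_{i,k}}{k(k+1)}\quad(\mu=1,2,\dots,\infty),
\end{equation}
the first equality holding by dominated convergence.

\textbf{Step 1: The auxiliary polynomial.} As $S>2$, we can choose $\theta$ with $\sqrt{S/2}<\theta<S/2$. Fix an integer $n\ge1$ with $\theta^2n^2>Sn^2/2+2qn$, and let $e:=\lfloor\theta n\rfloor$. The polynomials of weighted degree at most $2e$ form an $F$-vector space of dimension $(e+1)^2>\theta^2n^2$. The requirements
\[
\trop_{a_i}(A)\ge nh_i\ \text{ on }[0,1],\qquad i=1,\dots,q,
\]
ask for the vanishing of certain coefficients of the expansions of $A$. By Lemma \ref{lem:count} and \eqref{eq:h}, they amount to at most $Sn^2/2+2qn$ linear equations over $F$. So they are met by some $A\ne0$ of weighted degree at most $2e$. By hypothesis $A(f,f')\neq0$.

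\textbf{Step 2: Summation over the valuations.} We sum the inequality of Lemma \ref{lem:local} over $v\in M_r$. Using \eqref{eq:jensen} on the left and \eqref{eq:h} on the right, we get
\[
o(T)\ \ge\ n\sum_{i=1}^q\sum_{k\ge1}\frac{p_{i,k}}{k(k+1)}\sum_{\substack{v(f-a_i)>0\\ \mu_v(f-a_i)>k}}v(f-a_i)\ -\ 2eT .
\]
Divide by $T$ and pass to the limit along the chosen radii. By Lemma \ref{lem:profile} the result is $0\ge nS-2e$. This contradicts $2e\le2\theta n<nS$.
\end{proof}

\section{First order equations with small coefficients}\label{sec:first}

In this section we prove \eqref{eq:smt} for functions such that $f$ and $f'$ are algebraically dependent over $F$. The section has two parts. In the first we adapt the formalism of Weil functions (see \cite{Lan}) to curves over $F$. In the second we use it to control the derivation on the curve defined by the equation.

\subsection{Weil functions on curves over the small functions}
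Let $E\subset\M$ be a finite extension of $F(f)$, of degree $d$. Since $F$ is algebraically closed in $E$ and has characteristic zero, $E$ is the function field of a smooth projective geometrically irreducible curve $C$ over $F$. For a closed point $P$ of $C$ we denote by $\OO_P$, $\mm_P$ and $\ord_P$ its local ring, maximal ideal and normalized valuation.

\begin{lem}\label{lem:compare}
Let $g,g_1,\dots,g_n\in E^\times$. If $\ord_P(g)\ge\min_j\ord_P(g_j)$ for every closed point $P$, then $v(g)\gtrsim\min_jv(g_j)$.
\end{lem}

\begin{proof}
Fix $j$ and let $B_j:=F[g_1/g_j,\dots,g_n/g_j]$. The valuation rings of $E$ containing $B_j$ are $E$ and those $\OO_P$ for which $\ord_P(g_j)$ is the minimum. They all contain $g/g_j$, so $g/g_j$ satisfies a monic equation with coefficients in $B_j$. Write these coefficients as polynomials in the $g_l/g_j$. This involves a finite set of elements $c\in F$. If $v(g_j)=\min_lv(g_l)$, then \eqref{eq:integral} gives $v^-(g/g_j)\le\sum_cv^-(c)$, which is negligible. As there are finitely many $j$, the lemma follows.
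\end{proof}

By the Riemann--Roch theorem we can choose, for each closed point $P$, a function $y_P\in E$ whose only pole is $P$, of some order $n_P\ge1$. We set
\[
\lambda_P(v):=v^-(y_P)/n_P\ge0 .
\]
This does not change when $y_P$ is replaced by a positive power.

\begin{lem}\label{lem:weil}
Let $g\in E^\times$ and let $P\ne Q$ be closed points. Then:
\begin{enumerate}
\item $v(g)\approx\sum_{P'}\ord_{P'}(g)\lambda_{P'}(v)$, the sum being over all closed points;
\item $\min\{\lambda_P(v),\lambda_Q(v)\}\approx0$;
\item $\sum_{v\in M_r}\lambda_P(v)=\dfrac{\deg P}{d}\,T+o(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) and (2) only finitely many points occur, so we may assume that their $n_P$ all equal one integer $n$. Let $P_1,\dots,P_l$ be the poles of $g$, of orders $k_1,\dots,k_l$. The two families
\[
\{1,g^n\}\qquad\text{and}\qquad\Big\{\prod_{j\in J}y_{P_j}^{k_j}: J\subseteq\{1,\dots,l\}\Big\}
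\]
have the same minimal order at every closed point. Applying Lemma \ref{lem:compare} in both directions gives
\begin{equation}\label{eq:poles}
v^-(g)\approx\sum_jk_j\lambda_{P_j}(v).
\end{equation}
Together with the same formula for $1/g$, this proves (1). Comparing $\{1,y_P,y_Q\}$ with $\{1,y_P,y_Q,y_Py_Q\}$ in the same way gives $\max\{\lambda_P,\lambda_Q\}\approx\lambda_P+\lambda_Q$, which is (2).

For (3), extend $H_P:=\sum_v\lambda_P(v)$ additively to divisors. Then $H_\Delta\ge0$ if $\Delta$ is effective, and $H_\Delta=o(T)$ if $\Delta$ is principal, by (1) and \eqref{eq:jensen}. A divisor of positive degree has a positive multiple that is linearly equivalent to an effective one, so it satisfies $H_\Delta\ge-o(T)$. The polar divisor $\Pi$ of $f$ has degree $d$, and $H_\Pi=T+o(T)$ by \eqref{eq:poles}. Now $\Delta:=dP-(\deg P)\Pi$ has degree zero, so $\Pi\pm m\Delta$ has positive degree for every $m\ge1$. Hence $|H_\Delta|\le T/m+o(T)$ for every $m$, that is, $H_\Delta=o(T)$.
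\end{proof}

\begin{defin}
A property holds \emph{for $P$-almost all $v$} if the sum of $\lambda_P(v)$ over those $v\in M_r$ for which it fails is $o(T)$.
\end{defin}

Such properties are closed under finite conjunctions. By Lemma \ref{lem:weil}(3), each of them holds for some $v\in M_r$ once $r$ is close enough to $R$.

\begin{lem}\label{lem:almost}
Let $g\in E^\times$, $\eta>0$ and $Q\ne P$. For $P$-almost all $v$ we have
\[
\lambda_Q(v)<\eta\lambda_P(v)\qquad\text{and}\qquad|v(g)-\ord_P(g)\lambda_P(v)|<\eta\lambda_P(v).
\]
\end{lem}

\begin{proof}
We may assume $\eta\le1$. Where the first inequality fails we have $\eta\lambda_P\le\min\{\lambda_P,\lambda_Q\}$, which is negligible. So the first inequality holds for $P$-almost all $v$. In the same way, any negligible family satisfies $\epsilon_v<\eta\lambda_P(v)$ for $P$-almost all $v$. The second inequality now follows from Lemma \ref{lem:weil}(1), using these two facts with a smaller $\eta$.
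\end{proof}

\subsection{The derivation on the curve}
We now assume in addition that $f'\in E$. The derivation then maps $F(f)$ into $E$. As $E$ is separable over $F(f)$, it maps $E$ into itself. We call a point $P$ \emph{invariant} if the derivation maps $\mm_P$ into $\mm_P$.

\begin{lem}\label{lem:regular}
Let $P$ be a closed point and $t$ a uniformizer at $P$.
\begin{enumerate}
\item The derivation maps $\OO_P$ into itself. In particular $P$ is invariant if and only if $t'\in\mm_P$.
\item If $P$ is not invariant, then $P$-almost all $v$ are of the form $v_z$ with $\ord_z(t)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $g\in\mm_P$ be nonzero. Then $g\notin K$, so $g'\ne0$. By Lemma \ref{lem:almost} there is a $v$ with $\lambda_P(v)>0$, $v(g)>0$ and $v(g')<(\ord_P(g')+1)\lambda_P(v)$. Lemma \ref{lem:deriv} gives $v(g')\ge0$, so $\ord_P(g')\ge0$.

Now let $u\in\OO_P$, and let $m\in F[X]$ be the minimal polynomial of its residue class. Then $m(u)\in\mm_P$, so $(m(u))'\in\OO_P$. This derivative is the sum of $\frac{dm}{dX}(u)\,u'$ and an element of $F[u]$. As $\frac{dm}{dX}(u)$ is a unit, $u'\in\OO_P$.

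(2) Here $\ord_P(t')=0$. For $P$-almost all $v$ we have $v(t)>\frac23\lambda_P(v)>0$ and $v(t')<\frac13\lambda_P(v)$, so that $v(t')<v(t)/2$. By Lemma \ref{lem:deriv}(2) this forces $\mu_v(t)=1$.
\end{proof}

\begin{lem}\label{lem:genus}
Let $\gamma$ be the genus of $C$ and let $\iota$ be the sum of the degrees of the invariant points. Then $2\gamma-2+\iota\le0$.
\end{lem}

\begin{proof}
Let $\overline F$ be an algebraic closure of $F$. The derivation extends uniquely to the field $E\otimes_F\overline F$ and preserves $\overline F$. Its constants are algebraic over the constants of $E$, so they still form the field $K$. The local rings of $C_{\overline F}$ are localizations of the rings $\OO_P\otimes_F\overline F$, with the same uniformizers. Hence they are preserved by the derivation, and $C_{\overline F}$ has exactly $\iota$ invariant points. For the rest of the proof we work on $C_{\overline F}$.

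Suppose that $P$ is invariant. Let $x$ be a function whose only pole is $P$, of the smallest possible order $k\ge1$. Then $x'$ is regular away from $P$ and has a pole of order at most $k$ at $P$. By minimality, $x'=bx+c$ with $b,c\in\overline F$. If $\xi\in\overline F$ satisfies $\xi'=b\xi+c$, then $(x-\xi)'=b(x-\xi)$. There is at most one such $\xi$, since two of them would make $(x-\xi_1)/(x-\xi_2)$ a constant of the derivation.

Let $Q\ne P$ be an invariant point or a ramification point of $x$, and let $\xi=x(Q)$. In both cases $(x-\xi)'$ vanishes at $Q$, which says that $\xi'=b\xi+c$. So all such $Q$ lie in one fibre of $x$. In particular $x$ has at most two branch values, and the Riemann--Hurwitz formula gives $\gamma=0$. Then $k=1$, so there is at most one such $Q$, and $\iota\le2$.

Suppose now that $\iota=0$. If $\gamma\ge2$, take a Weierstrass point $P$. There is a function $x$ whose only pole is $P$, of order $k$ with $1\le k\le\gamma$. As $P$ is not invariant, the $j$-th derivative of $x$ has a pole of order exactly $k+j$ at $P$, and it has no other pole. So there are at most $k-1<\gamma$ gaps at $P$, contrary to the Weierstrass gap theorem. Hence $\gamma\le1$.
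\end{proof}

\begin{prop}\label{prop:dependent}
If $f$ and $f'$ are algebraically dependent over $F$, and $a_1,\dots,a_q\in F\cup\{\infty\}$ are distinct, then
\[
(q-2)\,T\le\sum_{i=1}^q\Nb(r,a_i)+o(T).
\]
\end{prop}

\begin{proof}
By Remark \ref{rem:finite} we may assume $a_i\in F$. Take $E=F(f,f')$, and let $Z_i$ be the set of zeros of $f-a_i$ on $C$ that are not invariant. The map $f\colon C\to\mathbb P^1_F$ has degree $d$. By the Riemann--Hurwitz formula, at least $qd-(2d+2\gamma-2)$ geometric points lie over $a_1,\dots,a_q$. So Lemma \ref{lem:genus} gives
\begin{equation}\label{eq:hurwitz}
\sum_{i=1}^q\sum_{P\in Z_i}\deg P\ge(q-2)d-(2\gamma-2+\iota)\ge(q-2)d .
\end{equation}

Fix $i$ and $0<\eta<1$. For $P\in Z_i$ with uniformizer $t$, consider the valuations $v\in M_r$ with the following properties:
\begin{itemize}
\item $\lambda_Q(v)<\lambda_P(v)$ for all $Q\in Z_i\setminus\{P\}$;
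\item $v(f-a_i)>0$ and $v(t)>(1-\eta)\lambda_P(v)$;
\item $v=v_z$ with $\ord_z(t)=1$.
\end{itemize}
By Lemmas \ref{lem:almost} and \ref{lem:regular}, these hold for $P$-almost all $v$. The first property makes the sets of valuations attached to different $P\in Z_i$ disjoint. The other two show that $z$ is a zero of $f-a_i$ and that $w_r(z)=v(t)>(1-\eta)\lambda_P(v)$. By Lemma \ref{lem:weil}(3),
\[
\Nb(r,a_i)\ge(1-\eta)\sum_{P\in Z_i}\frac{\deg P}{d}\,T-o(T).
\]
As $\eta$ is arbitrary, summing over $i$ and using \eqref{eq:hurwitz} proves the proposition.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We are now ready to prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:quad}]
By Remark \ref{rem:finite} we may assume that $a_1,\dots,a_q\in F$. If $f$ and $f'$ are algebraically independent over $F$, apply Proposition \ref{prop:independent}. Otherwise \eqref{eq:LS}, Lemma \ref{lem:profile} and Proposition \ref{prop:dependent} give
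\[
\sum_iS(r,a_i)\le\sum_iL(r,a_i)=q-\frac1T\sum_i\Nb(r,a_i)+o(1)\le2+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ram}]
By hypothesis $p_k(r,a_i)\to1$ for each $k<m_i$. Hence
\[
\liminf_{r\to R}S(r,a_i)\ge\sum_{1\le k<m_i}\frac1{k(k+1)}=1-\frac1{m_i},
\]
and Theorem \ref{thm:quad} gives the inequality. Taking all $m_i=2$ gives $q\le4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:defect}]
By Theorem \ref{thm:quad} and \eqref{eq:LS} we have $\sum_iL(r,a_i)^2\le2+o(1)$. The Cauchy--Schwarz inequality yields $\sum_iL(r,a_i)\le\sqrt{2q}+o(1)$, which is the first assertion by Lemma \ref{lem:profile}. The same lemma shows that $\Theta(a)=\liminf L(r,a)\ge0$. So $\sum_i\Theta(a_i)^2\le2$ for every finite family of distinct small functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:picard}]
If $f'$ is algebraic over $F(f)$, then $F(f,g,f')$ has genus at most one by Lemma \ref{lem:genus}, and so does its subfield $F(f,g)$. Assume therefore that $f'$ is transcendental over $E:=F(f,g)$. Let $C$ be the curve with function field $E$, and let $\gamma$ be its genus.

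Let $\partial_0$ be the derivation of $E$ that extends the derivation of $F$ and satisfies $\partial_0f=0$. For $b\in E$ we have $b'=\partial_0b+\frac{db}{df}f'$, because both sides are derivations $E\to\M$ that agree on $F(f)$. So $b'$ lies in the two-dimensional $E$-vector space $W:=E\oplus Ef'$.

For an affine open subset of $C$ with coordinate ring $B=F[b_1,\dots,b_n]$, take the $B$-submodule of $W$ generated by $1$ and all $b'$ with $b\in B$. It is generated by $1,b_1',\dots,b_n'$, and its formation commutes with localization. These modules define a locally free sheaf $\EE$ of rank two on $C$. The map $c_0+c_1f'\mapsto c_1\,df$ sends $b'$ to $db$, so it maps $\EE$ onto $\Omega_{C/F}$. Its kernel is a line bundle with the global section $1$. Hence $\deg\EE\ge2\gamma-2$, and by the Riemann--Roch theorem
\[
\dim_FH^0(C,\Sym^2\EE)\ge3\deg\EE+3(1-\gamma)\ge3\gamma-3 .
\]

Since $f'$ is transcendental over $E$, multiplication embeds $\Sym^2W$ in $\M$. Let $u\in\M$ be the image of a global section of $\Sym^2\EE$. Restricting to the open set on which $f$ is regular, we write $u$ as a polynomial, with integer coefficients, in finitely many $b\in E$ integral over $F[f]$ and in their derivatives. On the valuations with $v(f)\ge0$, each $v^-(b)$ is negligible by \eqref{eq:integral}, and so is $v^-(b')$ by Lemma \ref{lem:deriv}. Hence $v^-(u)$ is negligible on these valuations. The same argument with $1/f$ applies to the valuations with $v(f)<0$. So $u\in F$. It follows that $3\gamma-3\le1$, that is, $\gamma\le1$.
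\end{proof}

\section{Uniqueness of meromorphic functions and sharpness of the bounds}\label{sec:appl}

The inequalities of \cite{EY,AP} were proved in order to extend the uniqueness theorem of Adams and Straus \cite{AS} to small functions. According to \cite[Theorem 2]{AP}, two nonconstant meromorphic functions on $K$ coincide if they share the zeros of multiplicity at most $k_i$ over small functions $a_1,\dots,a_q$, provided that $\sum 1/(k_i+1)<2q(q-4)/(5(q+4))$. This condition never holds when all $k_i=1$. Theorem \ref{thm:quad} covers that case.

\begin{cor}
Let $f,g\in\M$ be admissible and let $a_1,\dots,a_8$ be distinct functions that are small with respect to both. If $f-a_i$ and $g-a_i$ have the same simple zeros for every $i$, then $f=g$.
\end{cor}

\begin{proof}
Put $T^*:=\max\{T(r,f),T(r,g)\}$ and $N:=\sum_iN_{1)}(r,a_i)$, which is the same for $f$ and $g$. The terms with $k=1$ in Theorem \ref{thm:quad} give $\sum_ip_1(r,a_i)^2\le4+o(1)$, hence $\sum_ip_1(r,a_i)\le4\sqrt2+o(1)$. Applying this to both functions, we find
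\[
N\ge\big(8-4\sqrt2-o(1)\big)T^* .
\]
Suppose that $f\ne g$. Applying the transformation of Remark \ref{rem:finite} to both functions, we may assume that all $a_i$ are finite, at the cost of discarding points of total weight $o(T^*)$. Every remaining point counted by $N$ is a zero of $f-g$. A point counted for two indices $i\ne j$ is a zero of the small function $a_i-a_j$. Hence $N\le T(r,f-g)+o(T^*)\le(2+o(1))T^*$. This is impossible, as $8-4\sqrt2>2$.
\end{proof}

\subsection*{Two explicit examples}
In both examples $R=\infty$ and $f$ has infinitely many poles, so that $\log r=o(T)$ and all rational functions are small.

\begin{ex}
Let $b\in K$ with $|b|>1$, and put
\[
f(z):=\prod_{n\ge1}\Big(\frac{1-b^{-n}z}{1+b^{-n}z}\Big)^n .
\]
The numerator and the denominator converge to entire functions. For each $k$, only finitely many zeros and poles have multiplicity at most $k$. So $p_k(r,0)$ and $p_k(r,\infty)$ tend to $1$ for every $k$, and $\Theta(0)=\Theta(\infty)=1$. Thus the constant $2$ is optimal in Theorems \ref{thm:ram} and \ref{thm:quad} and in the relation $\sum_a\Theta(a)^2\le2$.
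\end{ex}

\begin{ex}
Let $\tau\in K$ with $0<|\tau|<1$, and let $(x(u),y(u))$ be Tate's parametrization \cite{Tat} of the elliptic curve $y^2+xy=x^3+c_4x+c_6$ by $K^\times/\tau^{\Z}$. Up to an additive constant,
\[
x(u)=\sum_{n\in\Z}\frac{\tau^nu}{(1-\tau^nu)^2},
\]
and $u\,dx/du=2y+x$. Since $x(1/u)=x(u)$, there is a meromorphic function $f$ on $K$ with $x(u)=f(u+1/u)$. It satisfies
\[
(z^2-4)(f')^2=4f^3+f^2+4c_4f+4c_6=4(f-e_1)(f-e_2)(f-e_3),
\]
with distinct $e_1,e_2,e_3\in K$. Comparing orders in this equation shows that, away from $z=\pm2$, all poles of $f$ and all zeros of $f-e_i$ are double. So the hypothesis of Theorem \ref{thm:ram} holds with $q=4$ and $m_i=2$. Moreover $F(f,f')$ has genus one, so Theorem \ref{thm:picard} is sharp as well.
\end{ex}

\begin{rem}
The hypothesis that $K$ has characteristic zero is needed. In characteristic $p$, every value is totally ramified for $f=z^p$.
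\end{rem}

\subsection*{Conclusions and future work}
Theorems \ref{thm:ram} and \ref{thm:picard} establish, in every residue characteristic and with the optimal bounds, two consequences that Yamanoi's theory has over $\C$. We have not proved the inequality \eqref{eq:smt} itself for all small functions over $\C_p$. By Proposition \ref{prop:dependent}, a counterexample could not satisfy a first order equation with small coefficients. By Theorem \ref{thm:quad}, some of its proportions $p_k(r,a_i)$ would have to stay away from both $0$ and $1$ along a sequence of radii. It is natural to try differential polynomials of higher order. This would require an analogue of Lemma \ref{lem:genus} for equations of order at least two.

\section*{Table of notations}
\begin{center}
\begin{tabular}{p{3cm}p{11cm}}
$K$ & a complete algebraically closed non-archimedean field of characteristic $0$\\
$\M$ & the field of meromorphic functions on $|z|<R$\\
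$M_r$ & the valuations $v_z=w_r(z)\ord_z$ and $v_*=-\log|\cdot|_r$\\
$\mu_v(g)$ & the multiplicity of $g$ at $v$, equal to $\infty$ for $v=v_*$\\
$T$ & the characteristic function $T(r,f)$\\
$F$ & the field of small functions of $f$\\
$\gtrsim$, $\approx$ & inequality and equality up to a negligible family\\
$\Nb(r,a)$ & the counting function of the distinct zeros of $f-a$\\
$N_{k)}(r,a)$ & the counting function of the zeros of multiplicity at most $k$\\
$p_k(r,a)$ & the proportion $\max\{0,1-N_{k)}(r,a)/T\}$\\
$L(r,a)$, $S(r,a)$ & the averages of $p_k$ and of $p_k^2$ with weights $1/(k(k+1))$\\
$\trop_a(A)$ & the tropicalization of $A\in F[X,Y]$ at $a$\\
$\lambda_P$ & the Weil function of a closed point $P$
\end{tabular}
\end{center}

\end{document}
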